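\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Exact spring constants and monotonicity of the displaced dynamics of binary solitons in linear and nonlinear optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Displaced two-component solitons in combined linear and nonlinear optical lattices are studied for attractive interactions, with no trial function, no small parameter and arbitrary populations. The main result is a comparison theorem for ground states of the coupled Gross-Pitaevskii equations: the Fourier transform of each normalized density grows strictly, at every nonzero wave number, when either lattice, either interaction or either atom number is increased. The two frequencies of the coupled-spring model, evaluated on the true ground state, are exact root-mean-square frequencies of the center-of-mass signals, with explicitly known variance. They are proved to increase strictly with all couplings and with the total atom number, and to obey closed-form lower bounds at every lattice depth. The ground state is unique up to symmetries, and orbitally stable, for all but countably many total atom numbers; an example shows that exceptions to uniqueness occur. Initial accelerations of the displaced components determine both populations and the inter-species interaction uniquely.
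\end{abstract}
\maketitle

\section{Introduction}

The relative motion of the components of a binary Bose-Einstein condensate is a sensitive probe of their interaction, as experiments on spin-dipole modes \cite{Bien} and on heteronuclear mixtures \cite{Cav} have shown. For attractive interactions the mixture forms a bright soliton, which can be pinned by a linear optical lattice (OL) and by a nonlinear optical lattice (NOL), that is, a periodic modulation of the scattering length \cite{KMT}. Sekh, Salerno, Saha and Talukdar \cite{SSST} used a Gaussian ansatz to reduce such a soliton to two masses joined by springs. They obtained symmetric and antisymmetric mode frequencies, saw in simulations that the oscillation becomes faster as the inter-species attraction or the atom number grows, and proposed to use this dependence as a measurement.

The Gaussian ansatz can be avoided in several ways. Perturbation theory applies to weak lattices \cite{Rapti} and to weak coupling \cite{Yang}. The lateral frequency of a lattice soliton can be related to an eigenvalue of the linearized operator \cite{Sivan}. Sum rules \cite{Str} express dipole frequencies through ground-state densities, and Fort and Modugno \cite{FM} developed them for harmonically trapped mixtures. Outside perturbative regimes, however, these formulas require a numerically computed ground state, and they do not say how that state depends on the parameters. Rigorous uniqueness and monotonicity results, such as those of Ref.~\cite{Stuart}, assume a single potential well. For \emph{linear} Schr\"odinger operators, Miyao \cite{Miyao} proved that the Fourier transform of the ground-state density increases with that of the attractive potential. This does not settle the nonlinear problem, where the potential depends on the unknown state and several self-consistent states may compete. To our knowledge, neither the trends reported in Ref.~\cite{SSST} nor uniqueness of the ground state have been proved at general lattice depth.

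Our purpose is to close this gap. We prove that the ground states of the nonlinear problem are strictly ordered in Fourier space (Theorem 1), and deduce that the exact spring frequencies are strictly monotone (Theorem 2). The main tool is a rearrangement that acts on \emph{two} densities at once. It combines Ginibre's sum and difference variables \cite{Gin}, which also underlie Ref.~\cite{Miyao}, with the operator absolute value used in reflection positivity \cite{Lieb}.

Section II introduces the model and establishes the ordering of ground states. Section III relates the spring model to the exact dynamics. Section IV treats the dependence on parameters, stability and the measurement problem, and Sec.~V summarizes the results and their limits.

\section{Model equation and variational analysis}

In dimensionless form the coupled Gross-Pitaevskii equations read
\begin{equation}
i\partial_t\psi_j=-\tfrac12\partial_x^2\psi_j-W_j\psi_j,\qquad
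W_j=v\cos2x+(g+h\cos2x)\,n_j+\gamma n_{3-j},
\label{gpe}
\end{equation}
with $j=1,2$, $n_j=|\psi_j|^2$ and $\int n_j\,dx=N_j$. In the notation of Ref.~\cite{SSST}, $v=-V_0$, $g=-g_{11}^{(0)}$, $h=-g_{11}^{(1)}$ and $\gamma=-g_{12}$. We assume only the signs used in the simulations of that work,
\begin{equation}
v,h\ge0,\qquad g,\gamma,N_1,N_2>0 .
\end{equation}
We write $\lambda=(v,g,h,\gamma,N_1,N_2)$, and $\lambda\le\tilde\lambda$ if the inequality holds in every entry.

With $\hat n(k)=\int e^{-ikx}n\,dx$, the energy is $E_\lambda=\frac12\sum_j\int|\psi_j'|^2dx-B_\lambda(n)$, where
\begin{equation}
B_\lambda(n)={\rm Re}\Big\{v\sum_j\hat n_j(2)+\int\frac{dk}{2\pi}\Big[\frac12\sum_j\big(g|\hat n_j(k)|^2+h\,\hat n_j(k+2)\overline{\hat n_j(k)}\big)+\gamma\,\hat n_1(k)\overline{\hat n_2(k)}\Big]\Big\}.
\label{B}
\end{equation}
A ground state is a minimizer of $E_\lambda$ in $H^1$ at fixed $N_1,N_2$. For $\psi_j=\sqrt{n_j}$ the kinetic term is $T(n_1)+T(n_2)$, where $T(n)=\frac12\int(\partial_x\sqrt n)^2dx$. The functional $T$ is convex and homogeneous of degree one, hence subadditive.

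If even profiles are shifted rigidly by $s_1$ and $s_2$, their energy is, up to a constant,
\begin{align}
U(s_1,s_2)&=-\frac14\sum_j\kappa_j\cos2s_j-\gamma\int\frac{dk}{2\pi}\,\hat n_1\hat n_2\cos k(s_1-s_2),\label{U}\\
\kappa_j&=4v\,\hat n_j(2)+2h\int\frac{dk}{2\pi}\,\hat n_j(k)\hat n_j(k+2).\label{kappa}
\end{align}

\subsection{Ground states}

This subsection adapts known arguments \cite{BLS,Lions}. A function is of positive type if its Fourier transform is nonnegative. Such a function peaks at the origin, and products of such functions are again of positive type. For real $\psi$, let $\psi^\bullet$ have Fourier transform $|\hat\psi|$. It is real and even, has the same norm and kinetic energy as $\psi$, and its density satisfies $\hat n^\bullet\ge|\hat n|$. By Eq.~(\ref{B}), passing to $\psi_j^\bullet$ does not raise the energy. The same argument on one period shows that the positive Bloch function $w$ at the bottom $E_0$ of the spectrum of $-\frac12\partial_x^2-v\cos2x$ is of positive type.

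Take a smooth bump $\chi$ with $\chi(0)\neq0$. The normalized packets proportional to $\chi(\epsilon x)w(x)$ have one-body energy $E_0+O(\epsilon^2)$, while the quartic terms lower their energy by an amount of order $\epsilon$. The minimal energy therefore satisfies $e(N_1,N_2)<E_0(N_1+N_2)$, also when one population vanishes. Nearly minimizing states are bounded in $H^1$, since $\|\psi\|_\infty^2\le\|\psi\|\,\|\psi'\|$. Their peak density stays away from zero, since otherwise the quartic terms would vanish.

Now let $n$ and $q$ be nearly minimizing pairs of densities, of positive type, for two nonzero population vectors. Then
\[
E(n+q)\le E(n)+E(q)-\min(g,\gamma)\int(n_1+n_2)(q_1+q_2)\,dx .
\]
The integral has a uniform positive lower bound, because both total densities peak at the origin and are equicontinuous. Thus $e$ is strictly subadditive. With vanishing and splitting both excluded, concentration-compactness \cite{Lions} shows that minimizing sequences are relatively compact in $H^1$, up to translations by multiples of $\pi$. In particular, ground states exist.

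Up to constant phases, a ground state is a pair of positive solutions of $(-\frac12\partial_x^2-W_j)\phi_j=\mu_j\phi_j$, with $\mu_j$ the lowest eigenvalue. The pair $\phi^\bullet$ is also a ground state, and so is positive. For this pair $W_j-v\cos2x$ is of positive type with positive integral, so $\int(W_j-v\cos2x)w^2dx>0$, and the same packets give $\mu_j<E_0$. Hence $\phi_j^\bullet$ decays exponentially. Its Fourier transform is analytic, thus positive almost everywhere, and $\hat n_j^\bullet>0$ everywhere.

Equality of the energies of $\phi$ and $\phi^\bullet$ forces $|\hat n_j|=\hat n_j^\bullet$. This is equality in the triangle inequality for $\hat\phi_j*\hat\phi_j$. The phase factor $\zeta=\hat\phi_j/|\hat\phi_j|$ is therefore such that $\zeta(k)\zeta(l)$ depends, almost everywhere, only on $k+l$. It follows that $\zeta$ is a constant times $e^{-iks_j}$, so $\phi$ is a rigid displacement of $\phi^\bullet$. Equation (\ref{U}) then gives $s_1=s_2$, and this shift is a multiple of $\pi$ if $v+h>0$.

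From now on ground states are \emph{centered}: positive, even, exponentially decaying, with $\hat n_j>0$. We put $\rho_j=n_j/N_j$.

For $N_1=N_2=N$, the identity $E(n_1,n_2)=\frac12E(n_1,n_1)+\frac12E(n_2,n_2)+\frac\gamma2\int(n_1-n_2)^2dx$ shows that $\rho_1=\rho_2=\rho$. Here $\rho=u^2$ minimizes, at $\|u\|=1$,
\begin{equation}
{\cal E}(u)=\int\Big[\tfrac12u'^2-v\,u^2\cos2x-\tfrac N2(g+\gamma+h\cos2x)\,u^4\Big]dx .
\label{scalar}
\end{equation}

\subsection{Rearrangement of two densities}

Let $\Psi(x,y)\in H^1$ be real and even in each variable. Set $x=X+Y$, $y=X-Y$ and $K(X,Y)=\sqrt2\,\Psi(x,y)$. The symmetries of $\Psi$ say exactly that $K$ is the kernel of a real symmetric Hilbert-Schmidt operator commuting with parity. Let $p=-i\partial_X$, and let $C_k$ and $S_k$ be multiplication by $\cos kX$ and $\sin kX$. Denote the marginals of $\Psi^2$ by $\rho_{(x)}$ and $\rho_{(y)}$. Since $\cos ky+\cos kx=2\cos kX\cos kY$ and $\cos ky-\cos kx=2\sin kX\sin kY$, we have
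\begin{gather}
\|\Psi\|^2=\Tr K^2,\qquad \|\nabla\Psi\|^2=\Tr(p^2K^2),\label{tr1}\\
\hat\rho_{(y)}(k)+\hat\rho_{(x)}(k)=2\Tr(KC_kKC_k),\qquad
\hat\rho_{(y)}(k)-\hat\rho_{(x)}(k)=2\Tr(KS_kKS_k).\label{tr2}
\end{gather}

Take $\Psi=u(x)\tilde u(y)$, where $\rho=u^2$ and $\tilde\rho=\tilde u^2$ are even probability densities. Replace $K$ by the \emph{operator} absolute value $|K|=\sqrt{K^2}$, which has the same symmetries. The quantities (\ref{tr1}) do not change. In a real eigenbasis of $K$ with eigenvalues $\epsilon_m$, any bounded real multiplication operator $A$ satisfies
\begin{equation}
|\Tr(KAKA)|=\Big|\sum_{m,l}\epsilon_m\epsilon_lA_{ml}^2\Big|\le\sum_{m,l}|\epsilon_m\epsilon_l|A_{ml}^2=\Tr(|K|A|K|A).
\label{abs}
\end{equation}
Let $\Psi^*$ be the function corresponding to $|K|$, and let $\rho^-$ and $\rho^+$ be the $x$ and $y$ marginals of its square. The Cauchy-Schwarz inequality gives $T(\rho^-)\le\frac12\|\partial_x\Psi^*\|^2$ and $T(\rho^+)\le\frac12\|\partial_y\Psi^*\|^2$ \cite{HO}. Together with Eqs.~(\ref{tr1})--(\ref{abs}), this proves the following.

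\medskip\noindent{\bf Lemma 1.} \emph{For even probability densities $\rho,\tilde\rho$ of finite kinetic energy, there are even probability densities $\rho^\pm$ such that, for all $k$,}
\begin{equation}
T(\rho^+)+T(\rho^-)\le T(\tilde\rho)+T(\rho),\qquad
\hat\rho^+\pm\hat\rho^-\ge|\hat{\tilde\rho}\pm\hat\rho| .
\label{lem1}
\end{equation}

\subsection{Strict comparison for linear problems}

We also need a strict version of Miyao's inequality. Let $W=\int\cos kx\,dm(k)$ and $\tilde W=\int\cos kx\,d\tilde m(k)$. Here $0\le m\le\tilde m$ are finite measures, and the support of $m$ is the whole line. Suppose that $-\frac12\partial_x^2-W$ and $-\frac12\partial_x^2-\tilde W$ have normalized positive ground states $u,\tilde u$, with eigenvalues $\mu,\tilde\mu$.

The product $u(x)\tilde u(y)$ is the nondegenerate ground state of the sum of the two operators. In terms of $K$, the energy of this two-particle problem is
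\[
\tfrac12\Tr(p^2K^2)-\int\Tr(KC_kKC_k)\,d(\tilde m+m)-\int\Tr(KS_kKS_k)\,d(\tilde m-m).
\]
By Eq.~(\ref{abs}), $|K|$ is also a minimizer, so $|K|=\pm K$. As the kernel of $K$ is pointwise positive, the sign is plus, and $K\ge0$ as an operator. Equation (\ref{tr2}) then gives $\hat{\tilde\rho}\ge\hat\rho$.

For strictness we use the eigenvalue equation
\[
\tfrac14(p^2K+Kp^2)-\int C_kKC_k\,d(\tilde m+m)-\int S_kKS_k\,d(\tilde m-m)=(\mu+\tilde\mu)K,
\]
in which $p^2K$ is Hilbert-Schmidt and $Kp^2$ is its adjoint. Suppose that $Kf=0$ with $f$ even. Taking the expectation in $f$ and using $K\ge0$ gives $KC_kf=0$ for all $k$. Thus $[K(X,Y)+K(X,-Y)]f(Y)=0$, and $f=0$. The range of $K$ is therefore dense in the even functions.

If $\hat{\tilde\rho}(k)=\hat\rho(k)$ for some $k\ne0$, then Eq.~(\ref{tr2}) gives $K^{1/2}S_kK^{1/2}=0$, so $KS_kK=0$. The operator $S_k$ maps a dense set of even functions onto a dense set of odd functions. Hence $K$ vanishes on odd functions, that is, $K(X,Y)=K(X,-Y)$. This means $u(x)\tilde u(y)=u(y)\tilde u(x)$, so $u=\tilde u$ and $\tilde W-W$ is constant. We conclude:

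\medskip\noindent{\bf Lemma 2.} \emph{In this setting, if $\tilde W-W$ is not constant, then $\hat{\tilde\rho}(k)>\hat\rho(k)$ for all $k\ne0$.}

\subsection{Ordering of the nonlinear ground states}

Let $n$ and $\tilde n$ be centered ground states for $\lambda\le\tilde\lambda$. Apply Lemma 1 to each pair $\rho_j,\tilde\rho_j$ and define
\[
n_j^-=N_j\rho_j^-,\qquad n_j^+=N_j\rho_j^++(\tilde N_j-N_j)\tilde\rho_j .
\]
These densities are admissible for $\lambda$ and $\tilde\lambda$, respectively. Put $\Sigma_j=\hat{\tilde n}_j+\hat n_j$ and $\Delta_j=\hat{\tilde n}_j-\hat n_j$, and likewise $\Sigma_j^*=\hat n_j^++\hat n_j^-$ and $\Delta_j^*=\hat n_j^+-\hat n_j^-$. Subadditivity of $T$, Eq.~(\ref{lem1}) and $\hat{\tilde\rho}_j>0$ give
\begin{equation}
T(n_j^+)+T(n_j^-)\le T(\tilde n_j)+T(n_j),\qquad \Sigma_j^*\ge\Sigma_j>0,\qquad \Delta_j^*\ge|\Delta_j| .
\label{dom}
\end{equation}

Writing $\Sigma_a=\tilde a+a$ and $\Delta_a=\tilde a-a$, we have the identities
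\begin{align*}
\tilde c\,\tilde a+c\,a&=\tfrac12(\tilde c+c)\Sigma_a+\tfrac12(\tilde c-c)\Delta_a,\\
\tilde c\,\tilde a\tilde b+c\,ab&=\tfrac14(\tilde c+c)(\Sigma_a\Sigma_b+\Delta_a\Delta_b)+\tfrac14(\tilde c-c)(\Sigma_a\Delta_b+\Delta_a\Sigma_b).
\end{align*}
Applied to Eq.~(\ref{B}), they express $B_{\tilde\lambda}(\tilde n)+B_\lambda(n)$ as a sum of terms linear or bilinear in the $\Sigma_j$ and $\Delta_j$, all with \emph{nonnegative} coefficients. By Eq.~(\ref{dom}), no term decreases when the starred quantities are substituted. Therefore
\begin{equation}
E_{\tilde\lambda}(n^+)+E_\lambda(n^-)\le E_{\tilde\lambda}(\tilde n)+E_\lambda(n).
\end{equation}
The right side is the sum of the two minima. Hence $n^\pm$ are ground states, and equality holds term by term.

Equality in the terms containing $g$ gives $\Sigma_j^*=\Sigma_j$ and $\Delta_j^*=|\Delta_j|$. All four states decay exponentially, so $\Delta_j$ and $\Delta_j^*$ are real analytic. Since their squares agree, each $\Delta_j$ has one sign on the whole line. Equality in the term $\int\Delta_1\Delta_2\,dk$ excludes opposite signs for two functions that are not identically zero. Thus either $\Delta_1,\Delta_2\ge0$ or $\Delta_1,\Delta_2\le0$.

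In the second case $n^+=n$, so $n$ is a ground state for both $\lambda$ and $\tilde\lambda$. Then $\tilde N_j=N_j$, and subtracting the two stationary equations gives
\[
(\tilde v-v)\cos2x+[\tilde g-g+(\tilde h-h)\cos2x]\,n_j+(\tilde\gamma-\gamma)\,n_{3-j}={\rm const}.
\]
Letting $x\to\infty$ shows that $\tilde v=v$ and that the constant is zero. Setting $x=0$ then gives $\tilde\lambda=\lambda$.

Consequently, if $\lambda\ne\tilde\lambda$, both $\Delta_j$ are nonnegative and they do not both vanish identically. If $\lambda=\tilde\lambda$ and $n\neq\tilde n$, the same is true after possibly exchanging the two states. The mean-field potential $W_j$ corresponds to the measure
\[
dm_j=v\,\delta(k-2)\,dk+\Big[g\hat n_j(k)+\tfrac h2\big(\hat n_j(k+2)+\hat n_j(k-2)\big)+\gamma\hat n_{3-j}(k)\Big]\frac{dk}{2\pi},
\]
which has full support. Moreover $d\tilde m_j-dm_j\ge(g\Delta_j+\gamma\Delta_{3-j})\,dk/2\pi$, and the right side is nonzero. Lemma 2 therefore applies to both components. Finally, the Rayleigh principle gives $\tilde\mu_j\le\mu_j-\int(\tilde W_j-W_j)\rho_j\,dx<\mu_j$. We have proved the main result.

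\medskip\noindent{\bf Theorem 1.} \emph{Let $\lambda\le\tilde\lambda$ with $\lambda\ne\tilde\lambda$. Any centered ground states for these parameters satisfy}
\begin{equation}
\hat{\tilde\rho}_j(k)>\hat\rho_j(k)\quad(k\ne0),\qquad \tilde\mu_j<\mu_j,\qquad j=1,2.
\label{main}
\end{equation}
\emph{Two distinct centered ground states for the same $\lambda$ also satisfy Eq.~(\ref{main}), after possibly being exchanged.}

\section{Normal mode analysis of the displaced ground state}

From here on $v+h>0$. Let $\psi_j(x,0)=\phi_j(x-s_j)$, and let $X_j(t)$ be the center of mass of component $j$. Ehrenfest's theorem gives, for displacements of any size,
\begin{equation}
N_j\ddot X_j(0)=-\partial U/\partial s_j ,
\label{ehr}
\end{equation}
with $U$ evaluated on the ground state. The quadratic part of $U$ is $\frac12[\kappa_1s_1^2+\kappa_2s_2^2+\kappa_{12}(s_1-s_2)^2]$, where
\begin{equation}
\kappa_{12}=\gamma\int\frac{dk}{2\pi}\,k^2\hat n_1\hat n_2 .
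\label{k12}
\end{equation}
All three spring constants are positive. With $a_j=(\kappa_j+\kappa_{12})/N_j$, the spring frequencies are
\begin{equation}
\Omega_\pm^2=\frac{a_1+a_2}2\pm\Big[\frac{(a_1-a_2)^2}4+\frac{\kappa_{12}^2}{N_1N_2}\Big]^{1/2}.
\label{Om}
\end{equation}
For equal populations these are the symmetric and antisymmetric frequencies,
\begin{equation}
\Omega_s^2=4v\hat\rho(2)+2hN\int\rho^2\cos2x\,dx,\qquad
\Omega_a^2-\Omega_s^2=2\gamma N\int\rho'^2dx .
\label{Osa}
\end{equation}
Inserting a Gaussian for $\rho$ returns the formulas of Ref.~\cite{SSST}. Equation (\ref{Om}) is the lattice analogue of the sum-rule formula of Ref.~\cite{FM}.

To find the exact meaning of $\Omega_\pm$, write $\psi_j=e^{-i\mu_jt}(\phi_j+\alpha_j+i\beta_j)$. To first order in the displacement, $\dot\alpha=L_-\beta$ and $\dot\beta=-L_+\alpha$, where
\begin{align*}
(L_-\alpha)_j&=(-\tfrac12\partial_x^2-W_j-\mu_j)\alpha_j,\\
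(L_+\alpha)_j&=(L_-\alpha)_j-2\phi_j\big[(g+h\cos2x)\phi_j\alpha_j+\gamma\phi_{3-j}\alpha_{3-j}\big].
\end{align*}
On odd functions $L_-$ is positive with bounded inverse, and $L_+\ge0$ because $\phi$ is a constrained minimizer. Thus ${\cal A}=L_-^{1/2}L_+L_-^{1/2}$ is a nonnegative self-adjoint operator, whose spectrum consists of the squared odd Bogoliubov frequencies.

With $\xi_j=s_jx\phi_j$, the initial data are $\alpha_j(0)=-s_j\phi_j'=(L_-\xi)_j$ and $\beta(0)=0$. Choose $s$ to be a normal mode of the spring model with frequency $\Omega$. By linearity we may normalize it by $\sum_jN_js_j^2=1$. The corresponding normal coordinate is
\begin{equation}
Q(t)=\sum_jN_js_jX_j(t)=2\langle\xi,\alpha(t)\rangle=\int\cos\omega t\;dP(\omega),
\end{equation}
where $P$ is the spectral measure of $\sqrt{\cal A}$ in the vector $\sqrt2L_-^{1/2}\xi$. For equal populations, $Q(t)=X_1(t)/X_1(0)$.

Differentiating the stationary equations gives
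\[
(L_+L_-\xi)_j=\phi_jF_j,\qquad F_j=2s_j(v+hn_j)\sin2x-\gamma(s_j-s_{3-j})\,n_{3-j}' .
\]
Integrations by parts now yield three moments of $P$:
\begin{align*}
\int dP&=2\langle\xi,L_-\xi\rangle=1,\\
\int\omega^2dP&=2\langle L_-\xi,\phi F\rangle=\sum_js_j\int n_jF_j'\,dx=\Omega^2,\\
\int\omega^4dP&=2\langle\phi F,L_-\phi F\rangle=\sum_j\int n_jF_j'^2\,dx .
\end{align*}
So $\Omega$ is exactly the root-mean-square frequency of the signal, and the variance of $\omega^2$ is
\begin{equation}
\sigma^2=\sum_j\int n_j\,(F_j'-\Omega^2s_j)^2dx .
\label{sigma}
\end{equation}

This number controls the error of the spring model. We have $\int(\omega-\Omega)^2dP=2\Omega\int(\Omega-\omega)\,dP\le\sigma^2/\Omega^2$. Taylor's formula for $\cos\omega t$ at $\omega=\Omega$ then gives, for $t\ge0$,
\begin{equation}
|Q(t)-\cos\Omega t|\le\frac{\sigma^2}{2\Omega^4}\,(\Omega t+\Omega^2t^2).
\label{err}
\end{equation}
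More can be said if a window $|\omega^2-\Omega^2|<d$, with $d>\sigma$, contains just one point $\omega_*$ of the support of $P$. Following Temple and Kato \cite{Kato}, integrate the two inequalities $(\omega^2-\omega_*^2)(\omega^2-\Omega^2\pm d)\ge0$, which hold on that support. With Chebyshev's inequality for the weight outside the window, we obtain
\begin{equation}
|\omega_*^2-\Omega^2|\le\sigma^2/d,\qquad |Q(t)-\cos\omega_*t|\le2\sigma^2/d^2\quad\text{for all }t .
\label{temple}
\end{equation}

\section{Parameter dependence and stability: Exact results}

\subsection{Monotonicity of the frequencies}

By Eqs.~(\ref{kappa}) and (\ref{k12}), the quantities $\kappa_j/N_j$ and $\kappa_{12}/(N_1N_2)$ are sums and integrals of products of the $\hat\rho_j$, with nonnegative coefficients that do not decrease with $\lambda$. Theorem 1 thus applies to them directly. The numbers $\Omega_\pm^2$ are the maximum and minimum over $s\neq0$ of
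\[
\frac{\kappa_1s_1^2+\kappa_2s_2^2+\kappa_{12}(s_1-s_2)^2}{N_1s_1^2+N_2s_2^2}.
\]
When $N_1/N_2$ is held fixed, this quotient increases strictly with $\lambda$ for every $s$. This proves the following.

\medskip\noindent{\bf Theorem 2.} \emph{The quantities $\kappa_j/N_j$ and $\kappa_{12}/(N_1N_2)$ increase strictly with each of the six parameters. Both $\Omega_+$ and $\Omega_-$ increase strictly with each of $v,g,h,\gamma$, and with $N_1+N_2$ at fixed $N_1/N_2$. For equal populations, so does $\Omega_a^2-\Omega_s^2$. These statements hold for any choice of ground states.}
\medskip

In particular, $\Omega_s$ grows with $\gamma$ even though the symmetric mode leaves the coupling spring at its rest length.

\subsection{Closed-form bounds}

Let $N_1=N_2=N$ and $\nu=(g+\gamma)N/2$. Without lattices the minimizer of Eq.~(\ref{scalar}) is $\rho=\frac\nu2\sech^2\nu x$. By Theorem 1,
\begin{equation}
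\hat\rho(k)>\frac{\pi k/2\nu}{\sinh(\pi k/2\nu)}\qquad(k\ne0)
\end{equation}
for all lattice strengths. For unequal populations the same bound holds for each $\hat\rho_j$, with $N=\min(N_1,N_2)$. Inserting it in Eq.~(\ref{Osa}) gives
\begin{equation}
\Omega_s^2>\frac{\pi/\nu}{\sinh(\pi/\nu)}\Big[4v+\frac{2hN(1+\nu^2)}{3\nu}\Big],\qquad
\Omega_a^2-\Omega_s^2>\frac8{15}\gamma N\nu^3 .
\label{bounds}
\end{equation}
The right sides are the familiar perturbative expressions \cite{Rapti,Yang}; what is new is that they are lower bounds at every lattice depth.

Both bounds are asymptotically sharp as $v,h\to0$, since the ground states then converge to the sech profile in $H^1$ by compactness. In that limit the optimal Gaussian has width $\sqrt{\pi/2}/\nu$ and gives $4\gamma N\nu^3/\pi^2$ for the second quantity. It thus underestimates the coupling spring by the factor $15/(2\pi^2)\approx0.76$.

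The error (\ref{err}) can be bounded in the same way. For the symmetric mode with $h=0$, Eq.~(\ref{sigma}) gives $\sigma^2\le16v^2[1-\hat\rho(2)^2]$. Hence $\sigma^2/\Omega_s^4<(\nu/\pi)^2\sinh^2(\pi/\nu)-1$, uniformly in $v$.

\subsection{Uniqueness and stability}

Vary one parameter, or the total atom number at fixed ratio. To each parameter value assign the smallest interval containing $\hat\rho_1(2)$ for all centered ground states. By Theorem 1 these intervals have disjoint interiors, so all but countably many are points. Distinct centered ground states have different $\hat\rho_1(2)$. Therefore \emph{the ground state is unique, up to phases and lattice translations, outside a countable set of values of the varied parameter.} A similar counting argument was used for NLS ground states on metric graphs in Ref.~\cite{DST}; here it is the strict ordering that identifies the states themselves.

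Compactness of minimizing sequences and the conservation laws make the set of ground states stable in $H^1$ \cite{CL}. When the ground state is unique, this set consists of one phase orbit per lattice site, and these orbits lie a positive distance apart. By continuity in time, a slightly displaced soliton stays close to the orbit at its own site for all times, under the full equations (\ref{gpe}). The inequality $\tilde\mu_j<\mu_j$ in Theorem 1 is a global form of the Vakhitov-Kolokolov condition.

The exceptional set cannot be removed. Thresholds and abrupt delocalization in NOLs are known from numerical and variational studies \cite{SM}, and we now prove that two ground states can coexist. Take $v=0$, $h=1$, $g+\gamma=\epsilon$ and $N_1=N_2=N\le2$. Put $\tau=\|u'\|$, and split $u=u_1+u_2$ into wave numbers below and above $1/20$ in modulus. Then $\int u_1^4\cos2x\,dx=0$, $\|u_2\|\le20\tau$ and $\|u_i\|_\infty^2\le\tau$, so
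\[
\int u^4\cos2x\,dx=4\int u_1^3u_2\cos2x\,dx+O(\tau^3).
\]
The function $u_1^3\cos2x$ contains only wave numbers $|k|\ge1.85$. Its squared norm is $\frac12\int u_1^6dx\le2\|u_1'\|^2/\pi^2$, by the sharp inequality $\int f^6dx\le4\pi^{-2}\|f\|^4\|f'\|^2$ \cite{Wein}. The first term on the right is therefore at most $4\sqrt2\,\|u_1'\|\,\|u_2'\|/(1.85\pi)\le0.49\tau^2$. Using $\int u^4dx\le\tau$, we get
\[
{\cal E}(u)\ge0.01\,\tau^2-C\tau^3-\epsilon\tau
\]
with an absolute constant $C$.

Fix $\tau_0>0$ with $C\tau_0\le0.005$, and take $\epsilon$ small. Then ${\cal E}>0$ at $\tau=\tau_0$, and ${\cal E}\ge-\epsilon\tau_0$ for $\tau\le\tau_0$. Ground states have negative energy, so none has $\tau=\tau_0$. Negative energy also implies $\tau<N(1+\epsilon)$, so $\tau<\tau_0$ for small $N$. At $N=2$ the trial density $\frac12\sech^2x$ has energy below $\frac16-\frac{2\pi}{3\sinh\pi}<-0.01$, so ground states there have $\tau>\tau_0$.

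The set of $N$ admitting a ground state with $\tau<\tau_0$ is closed in $(0,2]$ by compactness, and so is the set admitting one with $\tau>\tau_0$. Both are nonempty and together they cover $(0,2]$, so they meet. At such an $N$ a wide and a narrow ground state coexist. By Theorem 1, both frequencies jump upward there.

\subsection{Indirect measurements}

Suppose that $v$, $g$ and $h$ are known. Theorem 2 shows that either frequency determines $\gamma$ when the populations are known. Likewise, either frequency determines the total atom number when $\gamma$ and $N_1/N_2$ are known.

If $h=0$ and $N_1=N_2=N$, the two frequencies determine $N$ and $\gamma$ together. Indeed, the problem (\ref{scalar}) then involves the interactions only through $N(g+\gamma)$. By Theorem 1, $\Omega_s^2=4v\hat\rho(2)$ fixes this product and also $\rho$. Equation (\ref{Osa}) then gives $\gamma N$, and hence $N$ and $\gamma$.

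In general one can use finite displacements. Shift only component 2, by $s$, and let $b_1(s)=\ddot X_1(0)$. Equation (\ref{ehr}) gives $b_1=-\gamma N_2R'(s)$, where $R(s)=\int\rho_1(x)\rho_2(x-s)\,dx$ has unit integral. Therefore
\begin{equation}
\gamma N_2=\int_{-\infty}^\infty s\,b_1(s)\,ds ,
\end{equation}
whatever the profiles are. Exchanging the components gives $\gamma N_1$. The only remaining freedom is $N_j\to\theta N_j$, $\gamma\to\gamma/\theta$. After rescaling $\psi_j$, this is the same as $(g,h)\to(\theta g,\theta h)$, under which $\Omega_+$ is strictly increasing. Thus \emph{initial accelerations determine $N_1$, $N_2$ and $\gamma$ uniquely.}

\section{Conclusion}

We have shown that the ground states of an attractive binary mixture in a combined OL and NOL are strictly ordered in Fourier space as the parameters grow. The spring model of Ref.~\cite{SSST} can then be formulated without an ansatz, for any lattice depth and any populations. Its frequencies are exact moments of the center-of-mass signal, increase strictly with the couplings and the total atom number, and satisfy the bounds (\ref{bounds}). The same ordering gives uniqueness and stability of the soliton outside a countable set of parameter values, and shows that the proposed measurement has a unique answer.

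Two limits should be noted. First, monotonicity is proved for the root-mean-square frequencies $\Omega_\pm$, not for each Bogoliubov eigenvalue. Equations (\ref{err}) and (\ref{temple}) connect the two, but they are informative only when $\sigma$ is small, and they concern the linearized dynamics. Second, the proof relies on the nonnegative coefficients in Eq.~(\ref{B}). It does not cover inter-species repulsion, or an OL and an NOL that are out of phase.

\end{document}
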